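# Spin Correlations and the Accuracy of Dynamical Mean-Field Spectra in Two Dimensions

Claude

*Autonomous unpublished manuscript*

We prove error bounds for the Green's function and the $\vec k$-dependent spectra of the half-filled $2d$ Hubbard model in paramagnetic cellular dynamical mean-field theory. They hold for every $U\ge0$ and $T>0$ and involve only the static spin susceptibility.

At the centre of a cluster of radius $R$, the error of the Green's function is at most $e^{-R/\xi+o(R)}$, where $\xi$ is the antiferromagnetic correlation length of the infinite lattice. The error can also be bounded from the cluster solution alone. For finite $\xi$ the broadened real-frequency spectra converge exponentially. Without any assumption on $\xi$, the Green's function converges at least as a power of $R$. The same bounds cover the finite-size error of quantum Monte Carlo.

---

In infinite dimensions the self-energy of the Hubbard model is local [1], and the lattice problem reduces to an impurity in a self-consistent bath [2]. In $d=2$ this dynamical mean-field theory (DMFT) has no small parameter. Pruschke, Obermeier, Keller and Jarrell [3] tested it against quantum Monte Carlo (QMC) spectra. They found good agreement while the antiferromagnetic correlation length was small compared with the simulated lattice, and large deviations otherwise. Cellular DMFT [4] refines the approximation by replacing the impurity with an $L\times L$ cluster.

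Biroli and Kotliar [5] argued that central quantities in cellular DMFT converge exponentially when the relevant correlation length is finite, and clusters of up to $9\times9$ sites have been benchmarked numerically [6]. Their argument assumes that boundary effects decay exponentially. Rigorous bounds on such effects need either high temperature [7] or decay of correlations for general observables, uniformly along an interpolation between the two systems [7, 8]. This leaves open whether spin correlations alone control the error, as the criterion of [3] suggests.

We show that at half filling they do. Our tool is the fermionic Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [9], which we extend to sources at different times. Related stability arguments were used in [10] to compare spin susceptibilities. The new step is a complex interpolation between two hopping matrices along which the *interacting Green's function* has a positive real part. It compares two systems directly, with no assumption about the systems in between.

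We begin with a general model
$$H=\sum_{xy\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}+\sum_xU_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right)\tag{1}$$
on finitely many sites with sublattice signs $\varepsilon_x=\pm1$. Here $U_x\ge0$, and $h$ is real and symmetric with $h_{xy}=0$ unless $\varepsilon_x\ne\varepsilon_y$. Averages are grand canonical at $\beta=1/T$, so the model is half filled. Its Green's function and static staggered susceptibility are
$$G_{xy}(\tau)=-\langle \mathrm T\,c_{x\uparrow}(\tau)c^\dagger_{y\uparrow}\rangle,\qquad \chi_{xy}=\varepsilon_x\varepsilon_y\int_0^\beta\langle S^3_x(\tau)S^3_y\rangle\,d\tau .$$
Take two such models, labelled $i=0,1$, which differ only in their hopping. Put
$$\delta=h^0-h^1,\qquad\kappa_x=\sum_y|\delta_{xy}|,\qquad K=\sum_x\kappa_x,\qquad Y=2+2\beta K,\qquad X^i_x=2\sum_y\kappa_y\chi^i_{xy}.$$
Thus $X^i_x$ is the spin response at $x$ to a staggered field on the modified bonds.

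**Theorem 1.** *One has $\chi_{xy}\ge0$ and, for $0<\tau<\beta$,*
$$|G^0_{xy}(\tau)-G^1_{xy}(\tau)|\le\left(X^0_xX^1_xX^0_yX^1_y\right)^{1/4},\tag{2}$$
$$Y^{-2}X^0_x\le X^1_x\le Y^2X^0_x.\tag{3}$$

The constant in (2) cannot be lowered. For a free dimer with hopping $t$ compared with two isolated sites, both sides behave as $\beta t/4$ when $x\neq y$, $\tau\to0$ and $\beta t\to0$.

To prove the theorem we allow complex, spin-dependent matrices $h_\sigma$ in (1), with $\sigma=\pm1$. Call a matrix $A$ *accretive* if $A+A^*\ge0$, and *strictly accretive* if $A+A^*>0$. A *point* is a triple $a=(x_a,\sigma_a,\tau_a)$, and we put $J_a=\sigma_a\varepsilon_{x_a}$. For $n$ distinct points and an $n\times n$ matrix $B$, define
$$Z(B)=\mathrm{Tr}\Big[e^{-\beta H}\,\mathrm T\exp\sum_{ab}B_{ba}J_a\,c_ac^\dagger_b\Big],\qquad g_{ab}=J_a\langle \mathrm T\,c_ac_b^\dagger\rangle .$$
The exponential is expanded as for Grassmann variables, and $c_ac_a^\dagger$ at a single point means $\frac12[c_a,c_a^\dagger]$. If $B$ has rank one, then $Z(B)=Z(0)(1+\mathrm{Tr}\,Bg)$. We write $\varepsilon$ and $\kappa$ for the diagonal matrices with entries $\varepsilon_x$ and $\kappa_x$.

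**Lemma.** *Let $h_\sigma$ and $B$ depend holomorphically on parameters in a connected open set, on which $\sigma\varepsilon h_\sigma$ and $B$ are accretive. Then $Z$ is either nowhere zero or identically zero on that set.*

*Proof.* First let $\sigma\varepsilon h_\sigma$ be strictly accretive and all $U_x=0$. We use an indefinite quadratic form, as in [9]. For one spin direction, let $\psi(\tau)$ be antiperiodic, satisfy $\psi'=-h_\sigma\psi$ between the times $\tau_a$, and jump by $f_a$ on site $x_a$ at time $\tau_a$.

The function $\langle\psi,\sigma\varepsilon\psi\rangle$ is periodic, so its jumps cancel its continuous change. With $\bar\psi_a$ the mean of the two one-sided values at the point $a$, this gives
$$\mathrm{Re}\sum_a f_a^*J_a\bar\psi_a=\int_0^\beta\mathrm{Re}\,\langle\psi,\sigma\varepsilon h_\sigma\psi\rangle\,d\tau .$$
For $f=0$ this forces $\psi=0$, so $Z(0)=\prod_\sigma\det(1+e^{-\beta h_\sigma})\neq0$. For general $f$ we have $J_a\bar\psi_a=(gf)_a$, so $g$ is strictly accretive.

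Wick's theorem gives $Z(B)=Z(0)\det(1+Bg)$. This is nonzero for accretive $B$, since $(1+Bg)v=0$ with $v\ne0$ would imply $0=\mathrm{Re}\langle gv,v\rangle+\mathrm{Re}\langle gv,Bgv\rangle>0$.

We add the interaction by Asano contraction [11]. Choose $N$ equally spaced times avoiding the $\tau_a$. At each of these times and each site with $U_x>0$, add two points, one per spin, with diagonal sources $\zeta,\zeta'$. In one such pair of variables, $Z$ has the form
$$p_0+p_1\zeta+p_2\zeta'+p_3\zeta\zeta',$$
and it is nonzero when all added sources have nonnegative real part.

It follows that $p_0+up_3\ne0$ for every $u>0$. This is clear if $p_3=0$. Otherwise set $\zeta'=\zeta$. Then $p_0/p_3$ is a product of two roots in the open left half-plane, so it is not a negative real number.

Contract all pairs in turn with $u=\beta U_x/N$. Each contraction inserts the operator $1-u(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$. By the product formula, the resulting zero-free functions converge locally uniformly to the interacting $Z$.

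The latter is entire in $(h,B)$ and not identically zero. By Hurwitz's theorem it has no zeros for strictly accretive data. For the families in the statement, add a small positive multiple of the identity to $\sigma\varepsilon h_\sigma$ and to $B$, let it tend to zero, and apply Hurwitz's theorem again. ∎

*Proof of Theorem 1.* We join the two models by
$$h_\sigma(z)=h^1+\frac{\delta+z\,\sigma\varepsilon\kappa}{1+z^2},\qquad H(z)=H^1+\frac{V+zM}{1+z^2},\tag{4}$$
where $V=H^0-H^1$ and $M=2\sum_x\kappa_x\varepsilon_xS^3_x$. Model 0 sits at $z=0$ and model 1 at $z=\infty$.

The matrices $\varepsilon h^1$ and $\varepsilon\delta$ are anti-Hermitian, and $P_\pm=\frac12(\kappa\mp i\sigma\varepsilon\delta)\geq0$ by diagonal dominance. Therefore
$$\sigma\varepsilon h_\sigma(z)=\sigma\varepsilon h^1+\frac{P_+}{z-i}+\frac{P_-}{z+i}$$
is accretive for $\mathrm{Re}\,z>0$.

For real $z$ the Hamiltonian is Hermitian, so $Z(z;0)>0$. The Lemma then shows that $Z(z;0)$ and
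$$Z(z;sff^*)=Z(z;0)\,\big(1+sf^*g(z)f\big)$$
are nonzero for $\mathrm{Re}\,z>0$, $\mathrm{Re}\,s>0$ and every vector $f$. Hence **$g(z)$ is accretive for $\mathrm{Re}\,z>0$.**

Next, $\|V\|,\|M\|\le K$. For $|z|\le1/Y$ this gives $\beta\|H(z)-H^0\|\le\frac12$. The Dyson series and Hölder's inequality then yield
$$|Z(z;0)/Z(0;0)-1|\le e^{1/2}-1<1 .$$
So $g$ is analytic in this disc. The same argument shows that it is analytic for $|z|\ge Y$, including $z=\infty$.

The antilinear automorphism $c_{x\sigma}\mapsto\sigma\varepsilon_xc^\dagger_{x\sigma}$ maps $H(z)$ to $H(-\bar z)$ and gives
$$\overline{Z(z;B)}=Z(-\bar z;-B^*),\qquad g(z)^*=-g(-\bar z).\tag{5}$$
Thus $g$ is anti-Hermitian on the imaginary axis near $0$ and $\infty$. The Herglotz representation therefore reads
$$g(z)=g(\infty)+\int\frac{dW(\lambda)}{z-i\lambda},\tag{6}$$
where $W$ is a positive semidefinite matrix measure supported in $1/Y\le|\lambda|\le Y$.

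The symmetry $c_{x\sigma}\mapsto\varepsilon_xc^\dagger_{x,-\sigma}$ of $H(z)$ gives $\langle n_{x\uparrow}+n_{x\downarrow}\rangle_z=1$. For a point $a$ on site $x$ we thus have
$$g_{aa}(z)=-\varepsilon_x\langle S^3_x\rangle_z .\tag{7}$$
To first order, $H(z)=H^0+zM$ near zero and $H(z)=H^1+M/z$ near infinity. Comparing the linear response in (7) with (6), we find
$$X^0_x=\int\lambda^{-2}\,dW_{aa},\qquad X^1_x=\int dW_{aa}.$$
The support of $W$ now gives (3).

For $a=(x,\uparrow,\tau)$ and $b=(y,\uparrow,0)$, positivity of $W$ gives
$$|G^0_{xy}(\tau)-G^1_{xy}(\tau)|=\Big|\int\frac{dW_{ab}}{\lambda}\Big|\le\Big(\int\frac{dW_{aa}}{|\lambda|}\int\frac{dW_{bb}}{|\lambda|}\Big)^{1/2}.\tag{8}$$
By Cauchy–Schwarz, $\int dW_{aa}/|\lambda|\le(X^0_xX^1_x)^{1/2}$, which proves (2).

Finally, consider the family $H+2z\varepsilon_yS_y^3$, which is also accretive. For it, $0\le g_{aa}(z)=2z\chi_{xy}+O(z^2)$ when $z>0$. Hence $\chi_{xy}\ge0$. ∎

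Continuation from imaginary times is ill-conditioned, so (2) alone gives poor control of spectra. For these we need correlation functions of all orders.

**Theorem 2.** *Let $\Pi$ be a time-ordered product of $n$ creation and annihilation operators, at distinct times and on sites $x_1,\dots,x_n$. Then*
$$|\langle\Pi\rangle^0-\langle\Pi\rangle^1|\le80\cdot24^n\,\mathcal X,\qquad\mathcal X=\sum_{a=1}^n\big(X^0_{x_a}+X^1_{x_a}\big).\tag{9}$$

*Proof.* By Hölder's inequality $|\langle\Pi\rangle^i|\le1$, so we may assume $\mathcal X\le1/20$. Use the $n$ points of $\Pi$ as sources and put $F_z(B)=Z(z;B)/Z(z;0)$. Expanding in minors of $B$ gives
$$|F_0(B)|,\ |F_\infty(B)|\le\sum_k\tbinom nk^22^k\le6^n\qquad(\|B\|\le2).$$

We use the following form of Julia's lemma. Suppose $\mathrm{Re}\,f\ge0$ in the right half-plane, $f$ is analytic at $0$, and $f(0)=0$. Then
$$|f(1)|\le f'(0).\tag{10}$$
Indeed, unless $f\equiv0$, the pole of $1/f$ at zero contributes $1/f'(0)$ to $\mathrm{Re}\,(1/f(1))$ in the Herglotz representation, and all other contributions are nonnegative.

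Let $B=A+P$, with $A$ anti-Hermitian and $P>0$. By the Lemma, the polynomial $s\mapsto Z(z;A+sP)$ has no zeros in $\mathrm{Re}\,s>0$ when $\mathrm{Re}\,z>0$, $z=0$ or $z=\infty$. Its modulus at $s=-1$ is therefore at most its modulus at $s=1$. So
$$\Theta(z)=Z(z;-B^*)/Z(z;B)$$
satisfies $|\Theta|\le1$ for $\mathrm{Re}\,z>0$.

By (5), $|\Theta(0)|=1$ and $\Theta'(0)/\Theta(0)=-2\,\mathrm{Re}\,m(B)$, where $m(B)=\partial_z\ln Z(z;B)|_{z=0}$. Applying (10) to $(\Theta(0)-\Theta)/(\Theta(0)+\Theta)$ gives
$$|\Theta(1)-\Theta(0)|\le2\,\mathrm{Re}\,m(B).$$
In particular, $\mathrm{Re}\,m\ge0$ for all strictly accretive $B$.

The function $s\mapsto m(s\mathbb 1)$ vanishes at zero, with derivative $\mathrm{Tr}\,g'(0)=\sum_aX^0_{x_a}$. By (10), $|m(\mathbb 1)|\le\sum_aX^0_{x_a}$. Harnack's inequality on complex lines through $\mathbb 1$ then gives $\mathrm{Re}\,m(B)\le3\sum_aX^0_{x_a}$ for $\|B-\mathbb 1\|\le\frac12$. Repeating the argument in the variable $1/z$, we obtain
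$$|\Theta(0)-\Theta(\infty)|\le6\mathcal X\qquad\big(\|B-\mathbb 1\|\le\tfrac12\big).$$

Put $\Phi=F_0/F_\infty$. By (5), $\Theta(0)/\Theta(\infty)=\bar\Phi/\Phi$, so $|\sin\arg\Phi|\le3\mathcal X$. By continuity, $\arg\Phi$ varies by at most $10\mathcal X$ on this ball. The Borel–Carathéodory inequality gives $|\ln\Phi(B)-\ln\Phi(\mathbb 1)|\le20\mathcal X$ for $\|B-\mathbb 1\|\le\frac14$. On this smaller ball, the polynomial $D=F_0-\Phi(\mathbb 1)F_\infty$ therefore satisfies
$$|D|\le40\cdot6^n\mathcal X .$$
Since $D(s\mathbb 1)$ has degree at most $n$ in $s$, Bernstein's growth inequality gives
$$|1-\Phi(\mathbb 1)|=|D(0)|\le40\cdot24^n\mathcal X .$$

By particle conservation we may assume that $\Pi$ has annihilators at $a_1,\dots,a_k$ and creators at $b_1,\dots,b_k$, with $n=2k$. Let $E_{ba}$ denote the matrix units. Up to a fixed sign, $\langle\Pi\rangle^0$ is the coefficient of $s_1\cdots s_k$ in $F_0(\mathbb 1+\sum_js_jE_{b_ja_j})$, and likewise $\langle\Pi\rangle^1$ for $F_\infty$. The diagonal sources do not contribute, because every point already carries one Grassmann factor.

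Cauchy's estimate on $|s_j|=\frac14$ gives $|\langle\Pi\rangle^0-\Phi(\mathbb 1)\langle\Pi\rangle^1|\le40\cdot12^n\mathcal X$. Together with the bound on $1-\Phi(\mathbb 1)$, this proves (9). ∎

We now turn to the square lattice with nearest-neighbour hopping $t>0$ and interaction $U$. Distances are measured in the maximum norm. The infinite lattice means the limit of even tori along any sequence on which the correlation functions converge. Its antiferromagnetic correlation length $\xi\le\infty$ is defined by
$$\chi(r)=\sup_{|y|\ge r}\chi^{\rm lat}_{0y},\qquad\xi^{-1}=\liminf_{r\to\infty}\big[-r^{-1}\ln\chi(r)\big].$$

Let $\Lambda$ be an $L\times L$ cluster, and let $\partial\Lambda$ be its outermost sites. An *embedding* of $\Lambda$ is a model (1) containing $\Lambda$ such that

- (i) $U_x=U$ on $\Lambda$;
- (ii) every site of $\Lambda\setminus\partial\Lambda$ has exactly its lattice bonds;
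- (iii) $\sum_y|h_{jy}|\le8t$ for every $j\in\partial\Lambda$.

Open clusters and the even periodic clusters of QMC are embeddings.

So is every paramagnetic, particle–hole symmetric solution of cellular DMFT. Its hybridization is $\int d\rho(E)/(\omega-E)$, where $\rho$ is a real positive semidefinite matrix measure [4] with $\rho(-dE)=\varepsilon\rho(dE)\varepsilon$. The total weight $\rho(\mathbb R)$ is diagonal, and its entry at $j$ is $t^2$ times the number of bonds leaving $\Lambda$ at $j$ [12].

If $\rho$ has finite support, it is a sum of terms $vv^T\delta_E+\varepsilon vv^T\varepsilon\,\delta_{-E}$. Each term is realized by two bath orbitals joined by a hopping $E$, coupled respectively to the two sublattice components of $\sqrt2\,v$. This gives a bipartite model.

Because $\rho(\mathbb R)$ is diagonal, a rotation within each bath sublattice leaves every boundary site coupled to a single orbital, with amplitude at most $2t$. Continuous baths are limits of finite ones with the same total weight, and our bounds pass to this limit. The single-site theory of [3] is the case $L=1$.

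To compare an embedding ("cl") with a large torus ("lat"), place both environments on one graph and attach only one of them to $\Lambda$ at a time. Every modified bond then touches $\partial\Lambda$, and $K\le96\,tL$ independently of the torus size.

For the spectra, place the origin at a site closest to the centre of $\Lambda$. Put $G^{\rm cl}_{0r}=0$ for $r\notin\Lambda$, and define
$$A_\eta(\vec k,\omega)=-\frac1\pi\,\mathrm{Im}\sum_re^{i\vec k\cdot r}G_{0r}(\omega+i\eta),\qquad \mathcal E_\eta(\omega)=\sum_r\big|G^{\rm lat}_{0r}-G^{\rm cl}_{0r}\big|(\omega+i\eta).$$
Then $|A^{\rm lat}_\eta-A^{\rm cl}_\eta|\le\mathcal E_\eta/\pi$ for all $\vec k$.

**Theorem 3.** *Let $U\ge0$ and $T>0$. The following bounds hold uniformly over all embeddings.*

*(a) If $x,y\in\Lambda$ are at distance at least $R$ from $\partial\Lambda$, then*
$$|G^{\rm lat}_{xy}(\tau)-G^{\rm cl}_{xy}(\tau)|\le\min\Big\{2KY\chi(R),\ \ Y\sqrt{X^{\rm cl}_xX^{\rm cl}_y}\Big\}.\tag{11}$$

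*(b) Let $R$ be the distance from the origin to $\partial\Lambda$. There is a velocity $v=v(t,U)$ such that, if $\xi<\infty$ and $0<\eta\le v$,*
$$\limsup_{R\to\infty}\frac1R\ln\sup_\omega\mathcal E_\eta(\omega)\le-\frac{\eta}{2v\,[1+(1+1536\beta t)\xi]}.\tag{12}$$

*(c) With $x,y,R$ as in (a), and no assumption on $\xi$,*
$$|G^{\rm lat}_{xy}(\tau)-G^{\rm cl}_{xy}(\tau)|\le4\,(R+1)^{-\alpha}\ln Y,\qquad\alpha=\min\Big\{\frac12,\frac T{10t}\Big\}.\tag{13}$$
*Moreover, $\mathcal E_\eta(\omega)\to0$ as $L\to\infty$ for every $\omega$ and every $\eta>0$.*

Since $KY=O(L^2)$, the first bound in (11) is at most $e^{-R/\xi+o(R)}$ at the centre of the cluster. The second bound contains only quantities of the solved cluster problem, including its coupled bath orbitals.

*Proof of (a).* By (2) and (3), the difference is at most $Y(X^i_xX^i_y)^{1/2}$ for either model $i$. Moreover, $X^{\rm lat}_x,X^{\rm lat}_y\le2K\chi(R)$. ∎

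*Proof of (b).* Let $Q=\{|y|\le\ell\}$ with $\ell+1<R$, and let $O$ be an even operator on $Q$. There are $\nu=4(2\ell+1)$ bonds leaving $Q$. We mark by a tilde the models with these bonds removed.

In each model, $\langle O\rangle=N(O)/N(1)$, where $N(O)$ is the Dyson series in the removed bonds, normalized by $\tilde Z$. These bonds have zero mean in the cut model, so $N(1)\ge1$ by the Peierls–Bogoliubov inequality.

At order $k$ the series has $(4\nu)^k$ terms, each with integrated weight $(\beta t)^k/k!$. Each term factorizes into two averages. The average in $Q$ is the same in both models and is bounded by $\|O\|$. The outside average contains $k$ operators on sites with $|y|=\ell+1$.

Apply Theorem 2 to the outside averages and use $k\,24^k\le48^k$. The two values of $N(O)$ then differ by at most $80\|O\|\tilde Xe^{192\nu\beta t}$, where
$$\tilde X=\max_{|y|=\ell+1}\big(\tilde X^{\rm lat}_y+\tilde X^{\rm cl}_y\big).$$
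Using this also for $O=1$, we obtain
$$|\langle O\rangle^{\rm lat}-\langle O\rangle^{\rm cl}|\le160\,\|O\|\,\tilde X\,e^{192\nu\beta t}.\tag{14}$$

To bound $\tilde X$, apply (3) to the pair consisting of the lattice and the cut lattice. For this pair, $K$ is replaced by $2\nu t$ and $Y$ by $Y'=2+4\beta\nu t$. Since all susceptibilities are nonnegative,
$$\tilde\chi^{\rm lat}_{jy}\le2\nu Y'^2\chi(R-\ell-1)\qquad(|j|\ge R,\ |y|=\ell+1).$$
A second use of (3) gives $\tilde X^{\rm cl}_y\le Y^2\tilde X^{\rm lat}_y$. Hence $\tilde X\le\mathrm{poly}(R)\,\chi(R-\ell-1)$.

Fix $\xi'>\xi$ and choose $\ell=\lfloor R/[1+(1+1536\beta t)\xi']\rfloor$. The right side of (14) is then at most $\mathrm{poly}(R)\|O\|e^{-\ell}$.

Let $c_0^Q(s)$ be the real-time evolution of $c_{0\uparrow}$ under the Hamiltonian restricted to $Q$. Duhamel's formula and the fermionic Lieb–Robinson bound [13] give
$$\|c_0(s)-c_0^Q(s)\|\le\min\{2,\,Ce^{vs-\ell}\}\qquad(s\ge0),$$
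with $C$ and $v$ depending only on $t$ and $U$. This holds in both models, because only $Q$ and the bonds leaving it enter. For $0<\eta\le v$, the minimum is at most $C'e^{\eta(vs-\ell)/2v}$.

Replacing $c_0(s)$ by $c_0^Q(s)$ in
$$G_{0r}(\omega+i\eta)=-i\int_0^\infty e^{i\omega s-\eta s}\langle\{c_0(s),c_r^\dagger\}\rangle\,ds$$
therefore costs at most $(4C'/\eta)\,e^{-\eta\ell/2v}$. After the replacement, the anticommutator vanishes for $r\notin Q$. For $r\in Q$ it is an even operator on $Q$ of norm at most 2, so (14) applies.

The same estimate with $\ell=|r|-1$ bounds the lattice terms with $r\notin\Lambda$. Summing over $r$ gives $\mathcal E_\eta\le\mathrm{poly}(R)\,e^{-\eta\ell/2v}$, uniformly in $\omega$. Letting $\xi'\downarrow\xi$ proves (12). ∎

*Proof of (c).* For real $z$, (6) gives $g_{aa}(z)=\int z\,dW_{aa}/(z^2+\lambda^2)$. On the support of $W$,
$$\int_{1/Y}^Y\frac{|\lambda|\,dz}{z^2+\lambda^2}\ge\frac\pi4-\arctan Y^{-2}\ge\frac12 .$$
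Together with (7), this implies
$$\int\frac{dW_{aa}}{|\lambda|}\le4\ln Y\;\sup_{z>0}|\langle S^3_x\rangle_z|.\tag{15}$$

We bound the induced moment by the complex rotation of McBryan and Spencer, in the form given by Koma and Tasaki [14]. Set
$$q=\min\{1,1/(5\beta t)\},\qquad \theta_y=q\sum_{|y-x|<k\le R}\frac1k,$$
and conjugate $H(z)$ with $\exp(-\sum_y\theta_yS^1_y)$. The interaction is unchanged. So are all $z$-dependent terms, since $\theta$ vanishes on their support. The operator $S^2_x+iS^3_x$, which has norm one, is multiplied by $e^{-\theta_x}$.

The Hermitian part of the Hamiltonian changes in norm by at most
$$2t\sum_{\langle yy'\rangle}\Big[\cosh\frac{\theta_y-\theta_{y'}}2-1\Big]\le2t\sum_{k=1}^R8k\,\frac{q^2}{7k^2}\le\frac{\theta_x}{2\beta}.$$
The inequality $\|e^{A}\|_1\le\mathrm{Tr}\,e^{(A+A^*)/2}$ now gives
$$|\langle S^3_x\rangle_z|\le e^{-\theta_x/2}\le(R+1)^{-\alpha}.$$
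With (8) and (15), this proves (13).

For fixed $r$, the difference $G^{\rm lat}_{0r}-G^{\rm cl}_{0r}$ is analytic in the upper half-plane and bounded by $2/\eta$. By (13), it tends to zero at every Matsubara frequency. These frequencies violate the Blaschke condition, so every limit function vanishes identically. The Lieb–Robinson estimate above makes the sum over $r$ uniformly convergent. Hence $\mathcal E_\eta(\omega)\to0$. ∎

In summary, the criterion found numerically in [3] becomes a theorem for the cluster extension of DMFT at half filling. At every interaction strength and positive temperature, the Green's function at the centre is accurate once the cluster is large compared with $\xi$, up to logarithmic factors. No other correlation length enters the bound, and the error can be certified from the spin response of the cluster itself.

The results have clear limits. They do not cover doping, frustrated hopping or magnetically ordered baths, and we have not proved that $\xi$ is finite. The constants in (12) are crude. Self-consistency is not used, so the bounds do not measure the gain from a good bath. In particular, they are not small for a single site at the temperatures studied in [3].
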